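# Sharp dilation thresholds and lower bounds for mixed $h^*$-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase, Juhnke-Kubitzke, Sanyal and Theobald proved that the mixed $h^*$-polynomial of $k$ full-dimensional lattice polytopes in $\mathbb R^d$ becomes real-rooted after dilation by an unspecified factor depending on the polytopes. We show that any factors $\ge d-k+2$ give real nonpositive roots, for polytopes of arbitrary dimensions. This is optimal whenever $d-k$ is odd. For full-dimensional polytopes we show that the mixed $h^*$-vector is coefficientwise minimized by standard simplices. This gives the exact dilation threshold for nonnegativity and answers a question of the same authors.

## 1. Introduction

Let $\mathbf P=(P_1,\dots,P_k)$ be lattice polytopes in $\mathbb R^d$ whose sum has dimension $d$, where $1\le k\le d$. Put $P_J=\sum_{l\in J}P_l$ and $P_\emptyset=\{0\}$. The *mixed Ehrhart polynomial* and the *mixed $h^*$-polynomial* $h^*_{\mathbf P}(z)=\sum_{i=0}^d h_i^*(\mathbf P)z^i$ are defined by
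$$\mathrm{ME}_{\mathbf P}(n)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,|nP_J\cap\mathbb Z^d|,\qquad \sum_{n\ge0}\mathrm{ME}_{\mathbf P}(n)z^n=\frac{h^*_{\mathbf P}(z)}{(1-z)^{d+1}}.$$
One always has $h_0^*=0$, and $h_1^*=\mathrm{ME}_{\mathbf P}(1)$ is the discrete mixed volume. For positive integers $r_1,\dots,r_k$ write $\mathbf{rP}=(r_1P_1,\dots,r_kP_k)$. Let $\Delta_d$ be the standard $d$-simplex and $A_d(z)=(1-z)^{d+1}\sum_n n^dz^n$ the Eulerian polynomial.

### Previous results

The main result of Haase, Juhnke-Kubitzke, Sanyal and Theobald [HJST, Theorem 4.5, Corollary 4.6] assumes that every $P_l$ is $d$-dimensional. It gives an unspecified $R(\mathbf P)$ such that $h^*_{(rP_1,\dots,rP_k)}$ has simple real roots and $h_1^*,\dots,h_d^*>0$ for all $r\ge R(\mathbf P)$. The roots tend to those of $A_d$.

Their Question 4.4 asks when $h^*_{\mathbf P}$ has nonnegative coefficients, what happens for polytopes of arbitrary dimension, and whether full-dimensional polytopes satisfy
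$$h_i^*(\mathbf P)\ge(-1)^{k+i}\binom di. \tag{1}$$
The case $i=d$ of (1) follows from Khovanskii's genus formula [Kh]. Bihan [Bi] proved $h_1^*\ge0$, and Jochemko and Sanyal [JS] proved monotonicity and lower bounds for $h_1^*$.

More is known for the ordinary $h^*$-polynomial $h_P^*$ of one polytope. Eventual real-rootedness is due to Brenti–Welker [BW] and Diaconis–Fulman [DF]. Beck and Stapledon [BS] obtained a threshold depending only on $d$, and Jochemko [Jo] proved that $r\ge\deg h_P^*$ suffices. Nill [Ni] recently proved real-rootedness for polytopes of large lattice width.

The uniform thresholds of [BS, Jo] need nonnegative coefficients, which mixed $h^*$-polynomials may lack. For example, $h^*_{(\Delta_3,\Delta_3)}=3z+4z^2-z^3$. Even for $k=1$ the mixed polynomial is $h_P^*(z)-(1-z)^d$. I know of no earlier bound on $R(\mathbf P)$ that is independent of $\mathbf P$, and no earlier resolution of (1).

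### New results

**Theorem A.** Let $P_1,\dots,P_k$ have arbitrary dimensions, with $\mathrm{ME}_{\mathbf P}\ne0$. Put
$$m=\min\{d-k+1,\ \max_l\dim P_l\},\qquad r=\min_l r_l .$$

1. If $r\ge m+1$, and in particular if $r\ge d-k+2$, then all roots of $h^*_{\mathbf{rP}}$ are real and nonpositive. Its coefficients are nonnegative, log-concave and unimodal.
2. If $r\ge m+2$, and in particular if $r\ge d-k+3$, then the roots are simple and $h_1^*,\dots,h_d^*>0$. The $i$-th root differs from the $i$-th root of $A_d$ by at most $K_d/r$, where $K_d$ depends only on $d$.
3. If $d-k$ is odd, neither $d-k+2$ nor $d-k+3$ can be lowered. If $d-k\ge4$ is even and $k\ge2$, neither can be lowered by more than one.

**Theorem B.** Suppose each $P_l$ is a Minkowski sum of $r_l\ge1$ lattice polytopes of dimension $d$. Then, coefficientwise,
$$h^*_{\mathbf P}(z)\ \ge\ h^*_{(r_1\Delta_d,\dots,r_k\Delta_d)}(z).$$

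**Theorem C.** Let $d\ge2$, and consider only tuples of $d$-dimensional lattice polytopes.

1. Put $N=r_1+\dots+r_k$. The polynomial $h^*_{\mathbf{rP}}$ has nonnegative coefficients for every $\mathbf P$ if and only if
$$N\ge d+1\quad(d-k\text{ odd}),\qquad\qquad 2N\ge d+2\quad(d-k\text{ even}).$$
2. Inequality (1) holds for all $2\le i\le d$. For $i=1$ it fails exactly when $k=d$ is odd and the normalized mixed volume $d!\,\mathrm{MV}(P_1,\dots,P_d)$ is less than $d$. For $i=0$ it fails exactly when $k$ is even.

For example, $h^*_{(\Delta_3,\Delta_3,\Delta_3)}=z+4z^2+z^3$ violates (1) at $i=1$.

I do not determine the optimal constants in Theorem A when $d-k$ is even. Also, for $k\ge2$ the examples proving Theorem A(3) consist of lower-dimensional polytopes, so a smaller real-rootedness threshold may hold for full-dimensional tuples.

For Theorem A we write $\mathrm{ME}_{\mathbf{rP}}$ as a sum of explicit products and trap the roots of all these products in the same $d$ intervals. The key step is a Turán-type inequality (Lemma 4). Theorems B and C are proved separately in Sections 6 and 7.

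## 2. A product decomposition

For $\mathbf n\in\mathbb Z_{\ge0}^k$ let $E_{\mathbf P}(\mathbf n)=|(n_1P_1+\dots+n_kP_k)\cap\mathbb Z^d|$. The *Cayley cone* $\mathcal C\subset\mathbb R^d\times\mathbb R^k$ is generated by the vectors $(v,e_l)$, where $v$ is a vertex of $P_l$. We call $l$ the *colour* of this generator. The cone has dimension $d+k$, and $E_{\mathbf P}(\mathbf n)$ counts its lattice points with last $k$ coordinates $\mathbf n$.

The next lemma uses half-open decompositions [KV]. Their use for discrete mixed volumes is due to Jochemko and Sanyal [JS].

**Lemma 1.** There is a finite multiset of pairs $(\alpha,j)\in\mathbb Z^k\times\mathbb Z^k$, with $0\le j_l\le\alpha_l\le\dim P_l$ and $\sum_l\alpha_l=d$, such that
$$E_{\mathbf P}(\mathbf n)=\sum_{(\alpha,j)}\prod_{l=1}^k\binom{n_l+\alpha_l-j_l}{\alpha_l}\qquad(\mathbf n\in\mathbb Z^k_{\ge0}).$$

*Proof.* Triangulate $\mathcal C$ using its generators, and choose a generic interior point $q$. Assign each $x\in\mathcal C$ to the unique maximal cone whose interior contains $x+\varepsilon q$ for all small $\varepsilon>0$.

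Fix a maximal cone. Let $X_l$ be its set of generators of colour $l$, and put $\alpha_l=|X_l|-1$. Then $0\le\alpha_l\le\dim P_l$ and $\sum\alpha_l=d$. Write $q=\sum q_vv$ in these generators, so that all $q_v\ne0$. Each lattice point assigned to this cone is uniquely the sum of a nonnegative integer combination of the generators and a lattice point $\sum c_vv$ with
$$c_v\in[0,1)\ \text{ if }q_v>0,\qquad c_v\in(0,1]\ \text{ if }q_v<0.$$

For such a point put $j_l=\sum_{v\in X_l}c_v$. This is one of its coordinates, hence an integer. Since $\sum_{v\in X_l}q_v>0$, some $v\in X_l$ has $c_v<1$. Thus $0\le j_l\le\alpha_l$.

The translates of this point with last coordinates $\mathbf n$ are counted by the displayed product. This remains true when some $n_l<j_l$, because then $0\le n_l+\alpha_l-j_l<\alpha_l$. ∎

In particular, $E_{\mathbf P}$ is a polynomial of degree $d$. Define
$$g_{a,j}(x)=\binom{x+a-j}{a}\quad(1\le j\le a),\qquad g_{a,0}(x)=\binom{x+a}{a}-1 .$$
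The alternating sum defining $\mathrm{ME}$ subtracts from each factor in Lemma 1 its value at $0$. Terms with some $\alpha_l=0$ disappear, and we obtain
$$\mathrm{ME}_{\mathbf{rP}}(n)=\sum_{(\alpha,j):\ \text{all }\alpha_l\ge1}\ \prod_{l=1}^k g_{\alpha_l,j_l}(r_ln). \tag{2}$$
In every remaining term, $1\le\alpha_l\le m$ for all $l$.

## 3. An order on polynomials

Let $\mathcal E:\mathbb R[n]\to\mathbb R[t]$ be the linear map $\binom ni\mapsto t^i$. Call $f$ *good* if its leading coefficient is positive and all roots of $\mathcal Ef$ lie in $[-1,0]$. For a good $f$ of degree $d$, write
$$\mathcal Ef=c\prod_{i=1}^d(t+\lambda_i(f)),\qquad c>0,\quad 0\le\lambda_1(f)\le\dots\le\lambda_d(f)\le1.$$
Since $\sum_n\binom niz^n=z^i/(1-z)^{i+1}$, we have
$$(1-z)^{d+1}\sum_{n\ge0}f(n)z^n=c\prod_{i=1}^d\bigl(\lambda_i(f)+(1-\lambda_i(f))z\bigr). \tag{3}$$

Write $f\trianglelefteq g$ if $f$ and $g$ are good, have the same degree, and satisfy $\lambda_i(f)\le\lambda_i(g)$ for all $i$. This relation is transitive and ignores positive scalars. Put $f^+(n)=f(n+1)$.

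The *diamond product* is defined by $\mathcal Ef\diamond\mathcal Eg=\mathcal E(fg)$. We say that $p$ *interlaces* $q$ if both are real-rooted, $\deg q=\deg p+1$, and their roots weakly alternate. We use two published theorems.

* **Wagner** [Wa, Theorem 0.3]. A product of good polynomials is good.
* **Brändén** [Br, Theorem 12]. If $p$ interlaces $q$, and all roots of $h$ lie in $[-1,0]$, then $p\diamond h$ interlaces $q\diamond h$.

**Lemma 2.**

(i) If $f\trianglelefteq g$ and $h$ is good, then $fh\trianglelefteq gh$.

(ii) Suppose $f(0)=0$. Then $f$ is good if and only if $f^+$ is good. In that case $\lambda_1(f)=0$ and $\lambda(f^+)=(\lambda_2(f),\dots,\lambda_d(f),1)$.

(iii) Suppose $U\trianglelefteq V$ and $\lambda_i(V)\le\lambda_{i+1}(U)$ for all $i<d$. Then $\{f:U\trianglelefteq f\trianglelefteq V\}$ is closed under addition.

*Proof.* (i) Moving one root at a time, it suffices to treat $\mathcal Ef=(t+s)p(t)$ as $s$ increases. Then $\mathcal E(fh)=F+sG$, where $F=(tp)\diamond\mathcal Eh$ and $G=p\diamond\mathcal Eh$. By Brändén's theorem $G$ interlaces $F$, and both have positive leading coefficients. After common factors are cancelled, $F/G$ therefore increases from $-\infty$ to $+\infty$ on each component of its real domain. So the roots of $F+sG$ weakly decrease as $s$ increases. They lie in $[-1,0]$ by Wagner's theorem.

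(ii) Pascal's rule gives $\mathcal Ef^+=\frac{1+t}{t}\,\mathcal Ef$.

(iii) First suppose that the intervals $[\lambda_i(U),\lambda_i(V)]$ are pairwise disjoint. For $f$ in the set, $(-1)^{i-1}\mathcal Ef(-\lambda)$ is $\ge0$ at the left endpoint of the $i$-th interval and $\le0$ at its right endpoint. These inequalities pass to sums and give a root in each interval. In general, add $i\varepsilon$ to the $i$-th interval and to $\lambda_i$ of each summand, apply the same argument, and let $\varepsilon\downarrow0$. ∎

Call $u\in[-1,1]^d$ *admissible* if it has a zero entry or has no negative entry. Put $L_u(n)=\prod_i(n+u_i)$.

**Lemma 3.** If $u,v$ are admissible and $u\le v$ entrywise, then $L_u\trianglelefteq L_v$. If moreover $u,v\in(0,1)^d$ and $u\neq v$, then $\lambda_i(L_u)<\lambda_i(L_v)$ for all $i$.

*Proof.* We have $\mathcal E(n+a)=t+a$, so Lemma 2(i) proves the first claim for vectors in $[0,1]^d$. Lemma 2(ii) then proves it for vectors in $[-1,0]^d$ that have a zero entry. Separating the positive entries from the others shows that $L_u$ is good for every admissible $u$.

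Now suppose $u$ has a negative entry, and hence a zero entry. Put $u_i'=\min(v_i,0)$ if $u_i\le0$, and $u_i'=u_i$ otherwise. The nonpositive case and Lemma 2(i) give $L_u\trianglelefteq L_{u'}$. Where $v_i\le0$ we have $u_i'=v_i$, and the product of these factors is good. Elsewhere $0\le u_i'\le v_i$. Hence $L_{u'}\trianglelefteq L_v$.

For the strict claim, let $f$ be good with distinct $\lambda_j(f)\in(0,1)$, and let $0<a<1$. From $n\binom ni=(i+1)\binom n{i+1}+i\binom ni$ we get
$$\mathcal E((n+a)f)=t(1+t)\,\mathcal Ef\cdot\Bigl[\frac at+\frac{1-a}{1+t}+\sum_j\frac1{t+\lambda_j(f)}\Bigr].$$
Between consecutive poles the bracket decreases strictly from $+\infty$ to $-\infty$. For fixed $t\in(-1,0)$ it is also strictly decreasing in $a$. So the numbers $\lambda_i((n+a)f)$ are distinct, lie in $(0,1)$, and increase strictly with $a$. Induction on the degree, followed by changing one entry at a time, proves the claim. ∎

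## 4. A Turán inequality

The factors $g_{a,0}$ in (2) generally have nonreal roots, so Lemma 3 does not cover them. In this section fix integers $a\ge1$ and $r\ge a+1$, and put
$$B_s(n)=\binom{rn+s}{a},\qquad \pi_s=\mathcal EB_s .$$

**Lemma 4.** For $-1\le t\le0$,
$$\pi_a(t)^2-\pi_{a-1}(t)\,\pi_{a+1}(t)\ge1.$$

*Proof.* Fix $t$. For $b\ge1$ and $0\le i,j\le r-1$ define
$$u_b(i)=\mathcal E\binom{rn+i+b}{b},\qquad v_b(i)=\mathcal E\binom{rn+i+b-1}{b},$$
both evaluated at $t$, and put $D_b(i,j)=u_b(i)v_b(j)-u_b(j)v_b(i)$. We must show that $D_a(0,1)\ge1$.

If $F(x)=\sum_{y=0}^xf(y)$, then
$$F(rn+i)=\sum_{p=0}^{i}f(rn+p)+\sum_{0\le n'<n}\ \sum_{p=0}^{r-1}f(rn'+p).$$
Under $\mathcal E$, summation over $0\le n'<n$ becomes multiplication by $t$. Apply this to $f(y)=\binom{y+b}{b}$ and to $f(y)=\binom{y+b-1}{b}$. It gives $u_{b+1}=Mu_b$ and $v_{b+1}=Mv_b$, where $M_{ip}=1+t$ for $p\le i$ and $M_{ip}=t$ for $p>i$.

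The minor of $M$ in rows $i<j$ and columns $p<q$ equals $1+t$ if $p\le i<q\le j$. It equals $-t$ if $i<p\le j<q$, and it vanishes otherwise. By Cauchy–Binet,
$$D_{b+1}(i,j)=(1+t)\sum_{p\le i<q\le j}D_b(p,q)+(-t)\sum_{i<p\le j<q}D_b(p,q).$$

Since $u_1(i)=rt+i+1$ and $v_1(i)=rt+i$, we have $D_1(i,j)=j-i$. Hence $D_b(i,j)\ge0$ for all $b$ and all $i<j$. Keeping one term of each sum gives, for $i+2\le r-1$,
$$D_{b+1}(i,i+1)\ge(1+t)\,D_b(i,i+1)+(-t)\,D_b(i+1,i+2).$$
The right side is a convex combination. By induction, $D_b(i,i+1)\ge1$ whenever $i+b\le r-1$. Take $i=0$ and $b=a$. ∎

**Lemma 5.** For $0\le j\le a$ we have $B_0\trianglelefteq g_{a,j}(rn)\trianglelefteq B_{a+1}$.

*Proof.* For $0\le s\le r$, the polynomial $B_s$ is a positive multiple of $L_u$, where $u=\frac1r(s-a+1,\dots,s)$ is admissible. By Lemma 3,
$$B_0\trianglelefteq B_1\trianglelefteq\dots\trianglelefteq B_r=B_0^+ .$$
This settles $j\ge1$, since then $g_{a,j}(rn)=B_{a-j}(n)$.

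For $j=0$ we must locate the roots of $\pi_a-1$. Put $\xi_i=\lambda_i(B_{a-1})$ and $\eta_i=\lambda_i(B_{a+1})$. The chain above and Lemma 2(ii) give
$$\xi_i\le\lambda_i(B_a)\le\eta_i,\qquad \eta_i\le\lambda_{i+1}(B_0)\le\xi_{i+1}\quad(i<a).$$
These inequalities determine the weak sign of $\pi_a$ at $-\xi_i$ and $-\eta_i$. Lemma 4 gives $|\pi_a|\ge1$ at these points. Thus
$$(-1)^{i-1}\pi_a(-\xi_i)\ge1,\qquad(-1)^{i}\pi_a(-\eta_i)\ge1 .$$
For $0\le c<1$, the polynomial $\pi_a-c$ therefore has a root in each of the $a$ disjoint open intervals $(-\eta_i,-\xi_i)$. Letting $c\uparrow1$ yields $B_{a-1}\trianglelefteq g_{a,0}(rn)\trianglelefteq B_{a+1}$. ∎

## 5. Proof of Theorem A

**Part 1.** Let $r=\min r_l\ge m+1$. For $\alpha\in\{1,\dots,m\}^k$ with sum $d$, let $\mathcal M(\alpha)$ be the multiset union of the sets $\{0,1,\dots,\alpha_l-1\}$.

Let $F=\prod_lg_{\alpha_l,j_l}(r_ln)$ be a term of (2). Apply Lemma 5 to each factor, replace $r_l$ by $r$ using Lemma 3, and multiply using Lemma 2(i). This gives
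$$\prod_{i\in\mathcal M(\alpha)}\Bigl(n-\frac ir\Bigr)\ \trianglelefteq\ F\ \trianglelefteq\ \prod_{i\in\mathcal M(\alpha)}\Bigl(n+\frac{i+2}r\Bigr). \tag{4}$$

We now make these bounds independent of $\alpha$. If $1<\alpha_l\le\alpha_{l'}<m$ for some $l\ne l'$, replace these two entries by $\alpha_l-1$ and $\alpha_{l'}+1$. This increases one element of $\mathcal M(\alpha)$, so by Lemma 3 both bounds in (4) remain valid for $F$. The process ends at a vector $\gamma$ with at most one entry outside $\{1,m\}$. Up to order, $\gamma$ depends only on $d$, $k$ and $m$. Put
$$U(n)=\prod_{i\in\mathcal M(\gamma)}\Bigl(n-\frac ir\Bigr),\qquad V(n)=U\Bigl(n+\frac{m+1}{r}\Bigr)=\prod_{l=1}^k\prod_{i=0}^{\gamma_l-1}\Bigl(n+\frac{i+2+m-\gamma_l}{r}\Bigr).$$
Since $\gamma_l\le m$ and $m+1\le r$, Lemma 3 gives $U\trianglelefteq F\trianglelefteq V\trianglelefteq U^+$.

By Lemma 2(ii), $\lambda_i(V)\le\lambda_{i+1}(U)$ for $i<d$. The sum (2) is nonempty because $\mathrm{ME}_{\mathbf P}\neq0$. Lemma 2(iii) therefore yields
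$$U\ \trianglelefteq\ \mathrm{ME}_{\mathbf{rP}}\ \trianglelefteq\ V. \tag{5}$$
Part 1 follows from (3) and Newton's inequalities.

**Part 2.** Let $r\ge m+2$. The strict part of Lemma 3 applies to $V$ and $U(n+1-\frac1{2r})$, and the latter polynomial is $\trianglelefteq U^+$. So $\lambda_i(V)<\lambda_{i+1}(U)$ for $i<d$, and $\lambda_d(V)<1$. By (5), the numbers $\lambda_i=\lambda_i(\mathrm{ME}_{\mathbf{rP}})$ satisfy $0=\lambda_1<\dots<\lambda_d<1$. By (3), the roots of $h^*_{\mathbf{rP}}$ are the $d$ distinct numbers $-\lambda_i/(1-\lambda_i)$, and $h_1^*,\dots,h_d^*>0$.

The coefficients of $U$ and $V$ differ from those of $n^d$ by $O_d(1/r)$. Since $A_d$ has $d$ simple nonpositive roots, the roots of $\mathcal E(n^d)$ are simple and lie in $(-1,0]$. Hence $\lambda_i(U)$ and $\lambda_i(V)$ both equal $\lambda_i(n^d)+O_d(1/r)$. Now (5) gives the stated rate for all $r$ beyond a bound depending only on $d$. For the finitely many remaining triples $(r,k,m)$, the inequality $\lambda_d(V)<1$ bounds the roots independently of $\mathbf P$, and we enlarge $K_d$ accordingly.

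**Part 3.** From $\mathrm{ME}(n)=\sum_ih_i^*\binom{n+d-i}{d}$ we get
$$(-1)^d\,\mathrm{ME}(-1)=h_d^*,\qquad(-1)^d\,\mathrm{ME}(-2)=h_{d-1}^*+(d+1)h_d^*. \tag{6}$$
Let $P_l$ be the standard simplex in the $l$-th factor of $\mathbb R^{a_1}\times\dots\times\mathbb R^{a_k}=\mathbb R^d$. Then $\mathrm{ME}_{\mathbf{rP}}(n)=\prod_lg_{a_l,0}(r_ln)$, so
$$h_d^*(\mathbf{rP})=\prod_{l=1}^k\Bigl(\binom{r_l-1}{a_l}-(-1)^{a_l}\Bigr). \tag{7}$$
Take all $r_l=r$.

* If $d-k$ is odd, take $(a_l)=(d-k+1,1,\dots,1)$. Then (7) is negative for $r=d-k+1$ and zero for $r=d-k+2$.
* If $d-k\ge4$ is even and $k\ge2$, take $(a_l)=(d-k,2,1,\dots,1)$. Then (7) is negative for $r=d-k$ and zero for $r=d-k+1$. ∎

Formula (7) also shows that, without full-dimensionality, there is in general no lower bound on $h_i^*$ in terms of $d$ and $k$. A standard triangle and a transversal segment of length $L$ give $h_3^*=-L$.

## 6. Proof of Theorem B

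Let $Q_1,\dots,Q_N$ be $d$-dimensional lattice polytopes. Let $[N]=I_1\sqcup\dots\sqcup I_k$ be a partition with $|I_l|=r_l$ and $P_l=\sum_{i\in I_l}Q_i$.

Define a linear functional on $\mathbb Q[x_1,\dots,x_N]$ by $\chi(x^{\mathbf n})=E_{\mathbf Q}(\mathbf n)$, and extend it coefficientwise to power series in $z$. Put
$$\Lambda=(1-z)^d\chi,\qquad w_i=\frac{x_i-1}{1-zx_i},\qquad \kappa_s=z+z^2+\dots+z^{s-1}.$$
For $S\subseteq[N]$ write $x_S=\prod_{i\in S}x_i$ and $w_S=\prod_{i\in S}w_i$.

### A positive expansion

We have $x_i=(1+w_i)/(1+zw_i)$. Hence, for $I\subseteq[N]$,
$$\frac{1-z}{1-zx_I}=\frac{(1-z)\prod_{i\in I}(1+zw_i)}{\prod_{i\in I}(1+zw_i)-z\prod_{i\in I}(1+w_i)}=\frac{\prod_{i\in I}(1+zw_i)}{1-\sum_{S\subseteq I,\,|S|\ge2}\kappa_{|S|}\,w_S}. \tag{8}$$
This is a form of the known descent generating function for Smirnov words; see [SW].

A *configuration* is a sequence $\sigma=(S_0;S_1,\dots,S_p)$ of subsets of $[N]$, with $p\ge0$, such that $|S_j|\ge2$ for $j\ge1$ and $S_0\cup\dots\cup S_p$ meets every block $I_l$. Put
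$$|\sigma|=\sum_{j=0}^p|S_j|,\qquad \mathrm{wt}(\sigma)=z^{|S_0|}\prod_{j=1}^p\kappa_{|S_j|},\qquad w_\sigma=\prod_{j=0}^pw_{S_j}.$$

With $I_J=\bigcup_{l\in J}I_l$, the definition of the mixed $h^*$-polynomial reads
$$h^*_{\mathbf P}(z)=\Lambda\Bigl(\sum_{J\subseteq[k]}(-1)^{k-|J|}\frac{1-z}{1-zx_{I_J}}\Bigr).$$
Expand (8) as a geometric series, which converges $z$-adically because $z$ divides each $\kappa_s$. Inclusion–exclusion keeps exactly the terms that meet every block. Therefore
$$h^*_{\mathbf P}(z)=\sum_\sigma\mathrm{wt}(\sigma)\,\Lambda(w_\sigma). \tag{9}$$
All weights have nonnegative coefficients, so Theorem B follows from the next lemma. Put
$$\psi_s(z)=\sum_{i=s}^d\binom di(-z)^{i-s},$$
which is $0$ for $s>d$.

**Lemma 6.** For every monomial $w^\mu$ of degree $s\ge1$, we have $\Lambda(w^\mu)\ge\psi_s$ coefficientwise. Equality holds if all $Q_i=\Delta_d$.

By [DHN, Theorem 1.6], $\Lambda(w^\mu)$ is, up to sign, the generating polynomial of the $\chi_y$-characteristics of a generic complete intersection in the torus. The lemma is thus a numerical form of the Lefschetz theorem of Danilov and Khovanskii [DK]. We give a direct proof.

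*Proof.* If $s>d$, then $\Lambda(w^\mu)=0$, because differences of order $s$ annihilate $E_{\mathbf Q}$. So let $s\le d$. Listing each $Q_i$ exactly $\mu_i$ times, we may assume $N=s$ and $w^\mu=w_1\cdots w_s$.

*The rings.* Let $R$ be the semigroup algebra over $\mathbb C$ of the lattice points in the Cayley cone of $Q_1,\dots,Q_s$. It is $\mathbb Z_{\ge0}^s$-graded, with $\dim R_{\mathbf n}=E_{\mathbf Q}(\mathbf n)$. For $J\subseteq[s]$, let $R_J$ be the quotient ring that keeps the degrees supported in $J$. This is the corresponding algebra for the subtuple $(Q_i)_{i\in J}$. Normal affine semigroup rings are Cohen–Macaulay [Ho]. Since each $Q_i$ is full-dimensional, $R_J$ is therefore Cohen–Macaulay of dimension $d+|J|$ for $J\ne\emptyset$. Also $R_\emptyset=\mathbb C$.

Choose generic $f_i\in R_{e_i}$ and put $\bar R=R/(f_1,\dots,f_s)$. We claim that $\dim\bar R\le d$. The variety $\operatorname{Spec}R$ is a finite union of torus orbits, one for each face of the cone. If the generators of a face have colour set $J$, its orbit has dimension at most $d+|J|$. For each $i\in J$, some monomial in $R_{e_i}$ vanishes nowhere on this orbit. So each successive generic $f_i$, $i\in J$, lowers the dimension of the common zero set in the orbit, until that set is empty. This proves the claim.

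The ring $\bar R_J=R_J/(f_i:i\in J)$ is the quotient of $\bar R$ that keeps the degrees supported in $J$. It therefore has dimension at most $d$. Hence, for $J\ne\emptyset$, the sequence $(f_i)_{i\in J}$ is regular on $R_J$, and $\bar R_J$ is Cohen–Macaulay of dimension $d$.

Let $H\subseteq\bar R$ be the ideal formed by the degrees $\mathbf n$ with all $n_i\ge1$. By regularity, $\dim\bar R_{\mathbf n}=\chi\bigl(\prod_ix_i^{n_i-1}(x_i-1)\bigr)$ for such $\mathbf n$. Grading by total degree, we get
$$\operatorname{Hilb}(H;z)=z^s\,\chi(w_1\cdots w_s). \tag{10}$$

*The resolution.* The quotient maps, with the usual simplicial signs, form a complex
$$0\to H\to\bar R_{[s]}\to\bigoplus_{|J|=s-1}\bar R_J\to\dots\to\bigoplus_{|J|=1}\bar R_J\to\mathbb C\to0. \tag{11}$$
This complex is exact. In a degree $\mathbf n$ with support $K\ne[s]$, it is $\bar R_{\mathbf n}$ tensored with the augmented chain complex of the simplex on $[s]\setminus K$. In a degree of full support, it is the identity $H_{\mathbf n}\to\bar R_{\mathbf n}$.

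The ring $\bar R$ is finite over its subalgebra generated in total degree one. So it is finite over a polynomial subring $T=\mathbb C[\theta_1,\dots,\theta_d]$ with each $\theta_i$ of total degree one. For $J\neq\emptyset$, the graded $T$-module $\bar R_J$ is finite and Cohen–Macaulay of dimension $d$, hence free.

Thus (11) gives the first $s$ terms of a graded free resolution of $\mathbb C$ over $T$. Every such resolution is the direct sum of the minimal one and a trivial complex [Ei, Theorem 20.2]. The minimal one is the Koszul complex. Hence $H$ is the direct sum of the $s$-th Koszul syzygy module and a graded free module. The former has Hilbert series $z^s\psi_s/(1-z)^d$. Comparison with (10) proves the inequality.

*Equality.* If all $Q_i=\Delta_d$, we may identify all $x_i$ with one variable $x$, where $\chi(x^n)=\binom{n+d}{d}$. Then
$$\Lambda\bigl(w^s(1+zw)\bigr)=(1-z)^{d+1}\chi\Bigl(\frac{(x-1)^s}{(1-zx)^{s+1}}\Bigr)=(1-z)^{d+1}\sum_{n\ge0}\binom{n+s}{s}\binom{n+d}{d-s}z^n=\binom ds,$$
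since $\binom{n+s}{s}\binom{n+d}{d-s}=\binom ds\binom{n+d}{d}$. We also have
$$\psi_s+z\psi_{s+1}=\binom ds. \tag{12}$$
Downward induction on $s$ gives $\Lambda(w^s)=\psi_s$. ∎

## 7. Proof of Theorem C

We evaluate (9) for simplices, where $\Lambda(w_\sigma)=\psi_{|\sigma|}$. Call a configuration *reduced* if $p\ge1$ and $\min S_1\notin S_0$. Pair each reduced $\sigma$ with the configuration obtained by adding $\min S_1$ to $S_0$. By (12), the pair contributes $\binom d{|\sigma|}\mathrm{wt}(\sigma)$.

The unpaired configurations are those with $p=0$. They contribute $\sum_{S_0}z^{|S_0|}\psi_{|S_0|}=\sum_ic_i\binom diz^i$, where
$$\sum_ic_iy^i=\frac{\prod_{l}\bigl((1+y)^{r_l}-1\bigr)}{1+y}.$$
For full-dimensional $\mathbf P$, Theorem B therefore takes the explicit form
$$h^*_{\mathbf{rP}}(z)\ \ge\ \sum_{i=0}^dc_i\binom diz^i+\sum_{\sigma\text{ reduced}}\binom d{|\sigma|}\mathrm{wt}(\sigma), \tag{13}$$
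with equality when all $P_l=\Delta_d$. For $(\Delta_3,\Delta_3)$ the two sums are $3z^2-z^3$ and $3z+z^2$, in agreement with the introduction.

Expanding $(1+y)^{r_l}-1=y\sum_{j<r_l}(1+y)^j$ gives
$$\sum_ic_iy^i=\frac{y^k}{1+y}+y^kG(y).$$
Here $G=0$ if $N=k$. Otherwise $G$ has degree $N-k-1$ and all its coefficients are positive integers. Consequently
$$c_i\ge0\ \text{ for }i<N,\qquad c_i\ge(-1)^{i-k}\ \text{ for }i\ge k. \tag{14}$$

**Part 1, sufficiency.** By (13) and (14), $h_i^*\ge0$ whenever $i<N$ or $i-k$ is even. This settles the case $N\ge d+1$.

Now let $d-k$ be even and $2N\ge d+2$. Only the indices $N\le i\le d-1$ remain. Put $e=i+1-N$, so that $1\le e\le N-2$. Consider the reduced configurations $(S_0;S_1)$ with $S_0\cup S_1=[N]$ and $|\sigma|=i+1$. Each has $z^i$ as a term of its weight. There are $\binom{N-1}{e}\ge N-1$ of them with $|S_1|=N$, and $N\binom{N-2}{e}\ge N$ with $|S_1|=N-1$. Since $2N-1\ge i+1$ and $c_i\ge-1$,
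$$h_i^*\ \ge\ -\binom di+(i+1)\binom d{i+1}=(d-i-1)\binom di\ \ge\ 0 .$$

**Part 1, necessity.** Take all $P_l=\Delta_d$ and put $r_J=\sum_{l\in J}r_l$. Then
$$(-1)^d\,\mathrm{ME}_{\mathbf{rP}}(-n)=(-1)^{d-k}+\sum_{J\ne\emptyset}(-1)^{k-|J|}\binom{nr_J-1}{d}.$$
If $N\le d$, then (6) gives $h_d^*=(-1)^{d-k}$, which is negative when $d-k$ is odd.

If $d-k$ is even and $2N\le d+1$, then $h_d^*=1$ and $(-1)^d\,\mathrm{ME}_{\mathbf{rP}}(-2)\le2$. So (6) gives $h_{d-1}^*\le1-d<0$.

**Part 2.** Take all $r_l=1$, so that $N=k$.

* For $i\ge k$, inequality (1) follows from (13) and (14).
* For $i=k-1$, the right side of (1) is negative, while $h_i^*\ge0$.
* For $2\le i\le k-2$, use the $\binom ki$ reduced configurations $(\emptyset;S,[k]\setminus S)$ with $|S|=i$. Their weight $\kappa_i\kappa_{k-i}$ contains the term $z^i$. Hence
$$h_i^*\ge\binom dk\binom ki=\binom di\binom{d-i}{k-i}\ge\binom di.$$

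This proves (1) for $i\ge2$, and also for $i=k=1$.

For $i=1$ and $2\le k<d$, the configuration $(\emptyset;[k])$ gives $h_1^*\ge\binom dk\ge d$. For $i=1$ and $k=d$, Bernstein's formula (see [HJST, Section 2]) gives $h_1^*=d!\,\mathrm{MV}(P_1,\dots,P_d)$, while the right side of (1) is $(-1)^{d+1}d$. Finally, for $i=0$ the inequality reads $0\ge(-1)^k$. ∎
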